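# Exact Many-Body Localization and Its Breakdown in a Non-Hermitian Stark Chain with One-Way Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence for non-Hermitian Stark many-body localization comes from exact diagonalization of short chains. We prove that the localized phase, and a transition out of it, exist at finite density in the thermodynamic limit when the hopping is fully nonreciprocal. Let $\gamma$ be the tilt, $V$ the interaction and $\kappa$ the hopping. For $\gamma>|V|/3$, apart from an explicit discrete set of tilts, the chain is localized at every $\kappa$. It has a complete set of quasilocal integrals of motion, a basis of area-law right eigenstates, and bounded entanglement at all times after a quench. For almost every $\gamma\le|V|/3$ the same holds at weak hopping. For all $0<\gamma\le|V|/3$, the density operator spreads ballistically once $\kappa>40|V|$. Localization and delocalization are separated by a single critical hopping, and at strong hopping the critical tilt is exactly $|V|/3$. With a backward hopping $\kappa'$, the quench bounds hold up to times of order $1/\kappa'$, uniformly in the system size.

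## I. Introduction

A many-body localized system remembers its initial state through an extensive set of quasilocal integrals of motion [1]. For disordered spin chains, these have been constructed under an assumption on the level statistics [2]. Numerical work suggests that a linear potential can replace the disorder [3,4], an effect called Stark many-body localization (MBL).

Its status in the thermodynamic limit is disputed. The numerical signatures have been attributed to approximate dipole conservation [5], and a symmetry argument excludes localization in a class of Hermitian tilted chains [6]. At fixed particle number, De Roeck *et al.* proved pure point spectrum [7], and Shang, Kim and Kuwahara proved confinement and commutator bounds [8]. Neither result reaches positive density.

Non-Hermitian MBL was first studied in disordered chains with nonreciprocal hopping [9,10]. Liu and Xu [11], and independently Li, Yu and Zhong [12], reported its Stark counterpart. From chains of up to 16 sites, Ref. [11] inferred an MBL transition, distinct from the real-complex transition, with an area law and a persistent imbalance on the localized side. Later estimates of this transition are also numerical [13]. In the limit of one-way hopping, exact results exist for one particle in a field [14] and for interacting bosons without a field [15].

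Here we treat the interacting model of Ref. [11] in the one-way limit, with bounds that are uniform in size and time. We construct the localized phase, prove that it breaks down, and find the critical tilt at strong hopping. We know of no earlier proof of such a transition for nearest-neighbor hopping at positive density in a purely linear potential.

Local similarity transformations for non-self-adjoint perturbations of a gapped ground state appear in Ref. [16], whereas ours diagonalize the entire spectrum. We also use the counting of nested commutators in one dimension [17], the Siegel–Brjuno count of small denominators [18], and Brion's formula [19].

Section II introduces the model. Section III constructs the localized phase and treats finite nonreciprocity. Section IV proves delocalization, Sec. V gives the phase diagram, and Sec. VI concludes. The Appendix contains the small-denominator estimate.

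## II. Model

We consider spinless fermions on an open chain of $L$ sites,

$$H=D+\kappa\sum_bT_b+\kappa'\sum_bT_b^\dagger,\qquad T_b=c_b^\dagger c_{b+1},\tag{1}$$

$$D=\sum_jW_j\left(n_j-\tfrac12\right)+V\sum_b\left(n_b-\tfrac12\right)\left(n_{b+1}-\tfrac12\right),\qquad W_j=-\gamma j+\alpha\Big(\frac j{L-1}\Big)^2,\tag{2}$$

with $\gamma,\kappa>0$. The parameters of Ref. [11] are $\kappa=Je^g$ and $\kappa'=Je^{-g}$. Except in Sec. III E we set $\kappa'=0$, which is the limit $g\to\infty$ at fixed $\kappa$. We use the equivalent spin chain, so operators on disjoint sites commute.

The local tilt $\gamma_b=W_b-W_{b+1}$ satisfies

$$\max_b|\gamma_b-\gamma|\le6|\alpha|/L,\qquad\sum_b|\gamma_b-\gamma|\le3|\alpha|.$$

Let $E(\sigma)$ be the eigenvalue of $D$ on the occupation configuration $\sigma$. A hop $01\to10$ on bond $b$ changes it by

$$\gamma_b+V(n_{b-1}-n_{b+2}),\qquad n_0=n_{L+1}=\tfrac12.\tag{3}$$

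We write $n_j(t)=e^{iHt}n_je^{-iHt}$. Expectations $\langle\cdot\rangle_t$ refer to the normalized no-jump state $|\psi_t\rangle\propto e^{-iHt}|\sigma\rangle$. The constants $C$ and $c$ never depend on $L$, $t$, $\sigma$ or the sites involved.

**Locality norms.** For a site $j$ and $r\ge1$, define

$$\|A\|_{j,r}=\inf\sum_{\ell\ge0}r^\ell\|A^{(\ell)}\|.$$

The infimum runs over decompositions $A=\sum_\ell A^{(\ell)}$ with $A^{(\ell)}$ supported within distance $\ell$ of $j$. This norm is submultiplicative and dominates the operator norm.

**Flux.** For configurations with equal particle number, the flux from $\sigma$ to $\sigma'$ is $m_b=\sum_{j\le b}(\sigma'_j-\sigma_j)$. One-way hops lead from $\sigma$ to $\sigma'$ exactly when all $m_b\ge0$. Every such path uses bond $b$ precisely $m_b$ times, and we put $|m|=\sum_bm_b$.

A nonzero flux $m\ge0$ is *connected* if successive used bonds have at most one unused bond between them. If its extreme used bonds are $b_-$ and $b_+$, we define the interval of sites $I(m)=[b_--1,b_++2]$.

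An operator *has flux $m$* if it only connects configurations with that flux. It then has at most one nonzero entry in each row and column, so its norm is the largest modulus of its entries.

## III. Non-Hermitian Stark many-body localization

Two quantities control localization. The first is

$$\Delta=\inf\Big\{\Big|\gamma-\frac{k|V|}{2n}\Big|:\ n\ge1,\ k\in\mathbb Z,\ |k|\le2\lfloor n/3\rfloor+2\Big\}.\tag{4}$$

Here $k/2n\le\frac13+\frac1n$, so the ratios above $\frac13$ form a set

$$\mathcal R=\{1,\tfrac23,\tfrac12,\tfrac49,\tfrac37,\tfrac5{12},\dots\}$$

that accumulates only at $\frac13$. Thus $\Delta>0$ whenever $\gamma>|V|/3$ and $\gamma/|V|\notin\mathcal R$. For $\gamma>|V|$ one has $\Delta=\gamma-|V|$.

The second is defined for irrational $\omega=2\gamma/|V|$, with continued-fraction denominators $q_k$:

$$\mathcal B=\sum_{k\ge0}\frac{\ln(4q_{k+1})}{q_k}.$$

The condition $\mathcal B<\infty$ is Brjuno's condition, and it holds for almost every $\omega$.

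**Theorem 1.** *Let $\kappa'=0$, and assume one of the following.*

*(a) $\Delta>0$ and $\max_b|\gamma_b-\gamma|\le\Delta/2$. The hopping is arbitrary, and we put $\varepsilon=\kappa/\Delta$.*

*(b) $\alpha=0$, $\mathcal B<\infty$, and $\varepsilon=\kappa e^{2\mathcal B}/|V|$ is at most an absolute constant $\varepsilon_0>0$.*

*Then $H=\Omega D\Omega^{-1}$, and the following hold with $C$ depending only on an upper bound for $\varepsilon$.*

1. *The commuting integrals of motion $\tau_j=\Omega n_j\Omega^{-1}$ obey $\|\tau_j\|_{j,2}\le C$. Also $\|n_j(t)\|_{j,2}\le C$, so that for all real $t$*
$$\|[n_j(t),n_k]\|\le C\,2^{-|j-k|}.$$
2. *Across any bond, the entanglement entropy of every normalized right eigenstate $\Omega|\sigma\rangle$ is at most $C$. The same holds for $|\psi_t\rangle$ at all times.*
3. *At all times,*
$$\Big|\sum_{i\le j}\big(\langle n_i\rangle_t-\sigma_i\big)\Big|\le C,\qquad|\langle n_j\rangle_t-\sigma_j|\le C\varepsilon^2.$$

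*In case (a), the base 2 in item 1 can be replaced by any $r$, with $C$ depending on $r$.*

For the initial state $|0101\cdots\rangle$, item 3 gives a density imbalance of at least $1-2C\varepsilon^2$ forever. It also excludes any macroscopic transfer of particles toward an edge.

Case (a) includes every fixed curvature $\alpha$ once $L$ is large. Its proof uses only the stated bound on $\gamma_b$, so it also tolerates weak on-site disorder. When such a perturbation makes the spectrum simple, item 2 covers all right eigenstates.

### A. Energy of a connected rearrangement

By Eq. (3), one hop can change the interaction energy by $|V|$. A long connected process can sustain only a third of this rate.

**Lemma 1.** *If the flux $m$ from $\sigma$ to $\sigma'$ is connected and $n=|m|$, then*

$$E(\sigma')-E(\sigma)=\sum_bm_b\gamma_b-\frac{kV}2,\qquad k\in\mathbb Z,\quad|k|\le2\lfloor n/3\rfloor+2.$$

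*Proof.* Call a bond a wall if its two occupations differ. The interaction energy is a constant minus $V/2$ times the number of walls, so $k$ is the change in this number.

Split the used bonds into maximal runs of consecutive bonds, and take a run with $\ell$ bonds and $h$ hops. Since $\sigma'_j-\sigma_j=m_j-m_{j-1}$, its sites change from $0\cdots1$ to $1\cdots0$. The number of walls inside the run is therefore odd both before and after. It changes by $\pm2d$ for some integer $d\ge0$, and $\ell\ge2d+1$.

First apply one hop on each bond of the run. This flips only the two end sites, so it changes the number of walls inside by at most 2. Each of the remaining $h-\ell$ hops changes it by at most 2. Hence $d\le1+h-\ell$, which gives

$$h\ge\ell+d-1\ge3d.$$

Together, the runs contribute at most $2\lfloor n/3\rfloor$ to $|k|$.

An unused bond between two runs changes from $10$ to $01$ and remains a wall. The two bonds flanking the whole process contribute at most 1 each. No other bond changes. ∎

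In case (a), every connected flux therefore satisfies

$$|E(\sigma')-E(\sigma)|\ge|m|\Delta/2.\tag{5}$$

In case (b), the difference is nonzero for every nonzero flux $m\ge0$, because $\omega$ is irrational.

### B. Switching on one bond

For a set $\mathcal S$ of bonds, let $H_{\mathcal S}=D+\kappa\sum_{a\in\mathcal S}T_a$.

**Lemma 2.** *For $b\in\mathcal S$ there is an invertible $Q$ with $H_{\mathcal S}Q=QH_{\mathcal S\setminus b}$ and*

$$Q^{\pm1}=1+\sum_m\kappa^{|m|}Q_m^\pm.$$

*The sum runs over connected fluxes on $\mathcal S$ with $m_b\ge1$. Each $Q_m^\pm$ has flux $m$ and is supported in $I(m)$. Moreover, $\sum_mx^{|m|}\|Q_m^\pm\|\le\eta(x)$, where*

$$\eta(x)=\begin{cases}\exp(z+4ze^{2z})-1,\quad z=4x/\Delta,&\text{in case (a)},\\[2pt]\sum_{n\ge1}\big(2^{14}e^{2\mathcal B}x/|V|\big)^n,&\text{in case (b)}.\end{cases}\tag{6}$$

*Proof.* Let $e_a$ be the unit flux on bond $a$, and put $Q_0^+=1$. Sorting the required identity by flux gives

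$$[D,Q_m^+]=\sum_{a\in\mathcal S\setminus b}[Q^+_{m-e_a},T_a]-T_bQ^+_{m-e_b}.\tag{7}$$

We solve this by induction on $|m|$. The commutator $[Q^+_{m'},T_a]$ vanishes unless $m'\ne0$ and $b_--2\le a\le b_++2$, where $b_\pm$ are the extreme bonds of $m'$. The right side of Eq. (7) therefore vanishes unless $m$ is connected and uses $b$. For all other $m\neq0$ we set $Q_m^+=0$.

For connected $m$, we divide each entry of the right side by $E(\sigma')-E(\sigma)$. This number is nonzero and depends only on the occupations in $I(m)$, so the support property is preserved.

The operator $1-Q$ is nilpotent, and $Q^{-1}=\sum_k(1-Q)^k$ inherits the flux and support properties. Its components obey Eq. (7) with the last term replaced by $+Q^-_{m-e_b}T_b$.

In case (a), iterate the recursion and use Eq. (5). Each sequence of $n$ bonds contributes at most $(4/\Delta)^n/n!$. A step either stays in $[b_-,b_+]$ or extends this interval in one of four ways. After $k$ extensions, the interval has at most $2k+1$ bonds. Thus

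$$1+\sum_mx^{|m|}\|Q_m^\pm\|\le\sum_{n\ge0}\frac{z^n}{n!}\sum_{k=0}^n\binom nk4^k(2k+1)^{n-k}=e^{z+4ze^{2z}}.\tag{8}$$

The bound for case (b) is proved in the Appendix. ∎

The interval $I(m)$ lies within distance $2|m|$ of site $b$. Hence

$$\|Q^{\pm1}-1\|_{b,r}\le\eta(r^2\kappa),\qquad\|Q^{\pm1}\|_{b,r}\le K_r:=1+\eta(r^2\kappa).\tag{9}$$

### C. Local integrals of motion

Remove the bonds of $\mathcal S$ one at a time and multiply the corresponding operators $Q$. The product $\Omega_{\mathcal S}$ satisfies $H_{\mathcal S}\Omega_{\mathcal S}=\Omega_{\mathcal S}D$.

The product does not depend on the order of removal. Indeed, if all energy differences with nonzero flux $m\ge0$ are nonzero, the equation has only one solution of the form 1 plus components of such flux. This applies in case (b). In case (a) it applies to generic $\gamma_b$, and the remaining values follow by continuity, using Eq. (5). We take $\Omega$ to be the product for the full set of bonds.

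**Lemma 3.** *Let $r\ge2$ and $R=rK_r^4$. If $K_{2R}<\infty$, then for every $\mathcal S$,*

$$\|\Omega_{\mathcal S}^{\pm1}A\,\Omega_{\mathcal S}^{\mp1}\|_{j,r}\le C\|A\|_{j,R}.$$

*Proof.* It suffices to take $A$ supported within distance $\ell$ of $j$ and obtain the bound $CR^\ell\|A\|$.

For the upper sign, first remove the bonds in $[j-\ell-2,j+\ell+1]$. This gives $\Omega_{\mathcal S}=Y\Omega_{\mathcal S_0}$, where $Y$ has at most $2\ell+4$ factors and $\Omega_{\mathcal S_0}$ commutes with $A$. Expanding the factors gives

$$\|YAY^{-1}\|_{j,r}\le r^{\ell+2}K_r^{4\ell+8}\|A\|.$$

For the lower sign, add the bonds in order of increasing $d=|b-j|$. The bonds with $d\le\ell$ produce an operator of norm at most $K_1^{4\ell+2}\|A\|$, supported within distance $\ell+2$. Each further bond adds

$$\Omega_{\rm old}^{-1}Q^{-1}[A,Q]\,\Omega_{\rm old},$$

which is supported within distance $d+2$. By Eq. (9),

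$$\|[A,Q]\|\le2K_{2R}(2R)^{-(d-\ell)}\|A\|.$$

The total weighted norm of the increments is thus at most

$$4K_{2R}\|A\|\sum_{d>\ell}r^{d+2}K_1^{4d+1}(2R)^{-(d-\ell)}\le CR^\ell\|A\|.\qquad∎$$

Conjugation by $e^{iDt}$ preserves the operator norm and enlarges a support by at most one site on each side, whatever $t$ is. Since $e^{iH_{\mathcal S}t}=\Omega_{\mathcal S}e^{iDt}\Omega_{\mathcal S}^{-1}$, two applications of Lemma 3 give

$$\|e^{iH_{\mathcal S}t}Ae^{-iH_{\mathcal S}t}\|_{j,r}\le C\|A\|_{j,r'}\tag{10}$$

for a suitable $r'$ and all real $t$.

In case (a), every $K_r$ is finite, so $r$ is arbitrary. In case (b), we need Eq. (10) only for $r\le32$. As long as $K_r\le2$, each application of Lemma 3 multiplies $r$ by at most 16. It is therefore enough to choose $\varepsilon_0$ so that $K_r\le2$ for all $r\le2^{14}$.

Taking $A=n_j$ in Lemma 3 and Eq. (10) proves item 1.

### D. Entanglement and dynamical features

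Let $H^j$ be the Hamiltonian without hopping on bonds $j-1$ and $j$, and let $\Omega^j$ be its diagonalizing operator. Site $j$ is then frozen. Both $\Omega^j|\sigma\rangle$ and $e^{-iH^jt}|\sigma\rangle$ are products across bond $j$, and they keep the initial values of $n_j$ and $\sum_{i\le j}n_i$.

Write $|\phi\rangle$ for either vector. The corresponding state of the full chain is $Z|\phi\rangle$, where

$$Z=\Omega(\Omega^j)^{-1}\qquad\text{or}\qquad Z=e^{-iHt}e^{iH^jt}.$$

The first operator is a product of at most two factors $Q$. The second is a product of at most two factors of the form

$$e^{-iH_{\mathcal S}t}e^{iH_{\mathcal S\setminus b}t}=Q\,e^{-iH_{\mathcal S\setminus b}t}Q^{-1}e^{iH_{\mathcal S\setminus b}t}.$$

In both cases, Eqs. (6), (9) and (10) give

$$\|Z^{\pm1}-1\|_{j,8}\le C\varepsilon.\tag{11}$$

For the rest of the argument we need only the weaker norm $\|\cdot\|_{j,2}$. The bound on the inverse controls the normalization, since it gives $\|\phi\|\le C\|Z\phi\|$. Truncating $Z$ at distance $\ell$ therefore changes the normalized state by at most $C2^{-\ell}$.

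The truncated vector has Schmidt rank at most $4^\ell$. The decreasing Schmidt weights of the true state thus obey

$$\sum_{i>4^\ell}p_i\le C4^{-\ell}.$$

By Hölder's inequality, the indices $4^\ell<i\le4^{\ell+1}$ contribute at most $C2^{-\ell}$ to $\sum_ip_i^{3/4}$. The Rényi entropy of index $3/4$ is therefore bounded. It dominates the von Neumann entropy, which proves item 2.

The truncated operator changes $\sum_{i\le j}n_i$ by at most $\ell+1$. A larger change has probability at most $C4^{-\ell}$, so the mean transfer is bounded. Finally, the probability that $n_j\ne\sigma_j$ is at most

$$\|Z-1\|^2\|Z^{-1}\|^2\le C\varepsilon^2.$$

This proves item 3 and completes the proof of Theorem 1. ∎

### E. Finite nonreciprocity

**Theorem 2.** *Keep the assumptions of Theorem 1 on $D$ and $\kappa$, but let $\kappa'>0$. For*

$$|t|\le c/\kappa'=c\,e^{2g}/\kappa,$$

*the entanglement entropy of $|\psi_t\rangle$ and the mean particle transfer across any bond are at most $C$. Moreover, $|\langle n_j\rangle_t-\sigma_j|\le C(\varepsilon+\kappa'|t|)^2$.*

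*Proof.* Let a subscript 0 denote $\kappa'=0$, and let $H^j$ omit both directions of hopping on bonds $j-1$ and $j$. By Sec. III D, it suffices to show that $Z=e^{-iHt}e^{iH^jt}$ obeys

$$\|Z^{\pm1}-Z_0^{\pm1}\|_{j,2}\le C\kappa'|t|.$$

Put $G(s)=\sum_be^{-iH_0s}T_b^\dagger e^{iH_0s}$. Define $G^j(s)$ in the same way with $H_0^j$ and without the two omitted bonds. The Dyson series in $\kappa'$ is, for $t>0$,

$$Z=\sum_{k\ge0}(-i\kappa')^k\int_{0<s_1<\dots<s_k<t}\mathcal L(s_1)\cdots\mathcal L(s_k)Z_0(t)\,d^ks,$$

where $\mathcal LB=[G,B]+B(G-G^j)$. Negative times are treated identically.

By Eq. (10), the part of the $b$th term of $G$ with radius $d$ has norm at most $C32^{-d}$. Let $B$ be supported within distance $\ell$ of $j$. Only $2\ell+2d+1$ such parts can fail to commute with $B$, and their commutators have radius at most $\ell+2d$. Summing over $d$ gives

$$\|[G,B]\|_{j,r}\le C(\ell+1)r^\ell\|B\|\qquad(r\le4).$$

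Let $G'$ be $G$ without its terms $b=j-1,j$. Then $G^j=Z_0^{-1}G'Z_0$, so $G^j-G'=Z_0^{-1}[G',Z_0]$. The last estimate and Eq. (11) give $\|G-G^j\|_{j,4}\le C$. Consequently

$$\|\mathcal LB\|_{j,r}\le\frac C{\ln(r'/r)}\|B\|_{j,r'},\qquad2\le r<r'\le4.$$

Divide $[2,4]$ into $k$ geometric steps. The $k$th Dyson term then has $\|\cdot\|_{j,2}$ norm at most

$$\frac{(Ck\kappa'|t|)^k}{k!}\|Z_0\|_{j,4}\le(eC\kappa'|t|)^k\|Z_0\|_{j,4}.$$

Summing over $k\ge1$ proves the claim for $Z$. For $Z^{-1}$, exchange $G$ and $G^j$. ∎

## IV. Delocalization at weak tilt

We return to $\kappa'=0$ and show that the threshold $|V|/3$ is sharp.

**Theorem 3.** *Let $0<\gamma\le|V|/3$, $\kappa\ge|V|$ and $\Lambda=2|V|+3|\alpha|$. Take $L$ large enough that $\max_b|\gamma_b-\gamma|\le\gamma/2$. There is an infinite sequence of lengths $M$, increasing in steps of 2 or 4, with the following property. For any block of $M$ interior sites, its end sites can be labeled $j,k$ so that*

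$$\max_{|t|\le2M/|V|}\|[n_j(t),n_k]\|\ge\frac{\gamma^2}{V^2}\left(\frac{\kappa|V|}{10\Lambda^2}\right)^{M/2}.\tag{12}$$

For $\alpha=0$ and $\kappa>40|V|$, the commutator thus becomes exponentially large in the distance, within a time proportional to the distance.

We may assume $V>0$. Indeed, the map $H\to-H^{\mathsf T}$, followed by reflection and $c_j\to(-1)^jc_j$, reverses the sign of $V$. It preserves $\kappa$, reverses the order of the $\gamma_b$, and leaves the maxima in Eq. (12) unchanged up to reflection of the sites.

### A. A resonant chain of cells

We tile the block with two kinds of cell and leave its two neighboring sites empty. Chains of two-site cells were also used to study propagation in Ref. [8]. Inside a cell, we denote the local tilts by $\gamma_1,\gamma_2,\gamma_3$ and put $p=V-\gamma_2\in[V/2,V)$.

| Cell | Initial vector | Final vector | Energy $\epsilon$ |
|---|---|---|---|
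| short | $\lvert01\rangle$ | $\lvert10\rangle$ | $\gamma_1$ |
| long | $\lvert0011\rangle+(\kappa/p)\lvert0101\rangle$ | $\lvert1010\rangle$ | $\gamma_1+\gamma_2+\gamma_3-V$ |

Both cells are half filled. Number the cells $0,1,\dots,N$ from the left, and let cell 0 be short. Append a long cell if the sum of the energies so far, evaluated at $\gamma_b=\gamma$, is positive. Otherwise append a short cell. This rule defines the lengths $M$.

Since $3\gamma\le V$, these partial sums stay in $(-V,\gamma]$. The true partial sums differ from them by at most $3|\alpha|$.

Let $|i\rangle$ and $|f\rangle$ be the products of the initial and final vectors, with the same configuration outside the block. Let $j$ and $k$ be the first and last sites of the block, and define

$$F(\beta)=\langle f|e^{-\beta H}n_je^{\beta H}|i\rangle.$$

Site $k$ is occupied in $|i\rangle$ and empty in $|f\rangle$, so

$$\langle f|[n_j(t),n_k]|i\rangle=F(-it).\tag{13}$$

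Bonds outside the cells carry no flux, and their hopping terms drop out. On the configurations that remain, the interaction equals $V\sum_bn_bn_{b+1}$ up to a constant.

### B. Exact propagation amplitude

For $a\ge1$, let $H_a^u$ be the Hamiltonian of cells $a,\dots,N$ when the site to their left has occupation $u$. Restricting the vectors to these cells, define

$$Y_a(\beta)=\langle f|e^{-\beta H_a^0}e^{\beta H_a^1}|i\rangle,\qquad Y_{N+1}=1.$$

For $a\le N$ we have $Y_a(0)=0$ and

$$Y_a'(\beta)=V\langle f|e^{-\beta H_a^0}\,n_{\rm first}\,e^{\beta H_a^1}|i\rangle.\tag{14}$$

The last bond of cell $a$ is used exactly once, so the first-order Dyson formula in that hop is exact. The hop occurs at some time $s$, either in the right (forward) exponential or in the left (backward) one. In both cases, the evolution of the later cells between $s$ and $\beta$ cancels, and they contribute the factor $Y_{a+1}(s)$. Put $x=\beta-s$.

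For a short cell, only the forward hop contributes to Eq. (14), and

$$Y_a'(\beta)=\kappa V\int_0^\beta e^{Vx}e^{-\gamma_1s}Y_{a+1}(s)\,ds.\tag{15}$$

For a long cell, the energies relative to $0101$ are as follows.

| $0011$ | $0101$ | $1001$ | $0110$ | $1010$ |
|---|---|---|---|---|
| $p$ | $0$ | $\gamma_1+uV$ | $\gamma_3+V$ | $\gamma_1+\gamma_3+uV$ |

Before the hop on bond 3, let $\kappa\varphi(s)$ and $\kappa^2\chi(s)$ be the forward amplitudes of $0101$ and $1001$. Our choice of initial vector gives

$$\varphi(s)=e^{ps}/p,\qquad\chi'=(\gamma_1+V)\chi+\varphi.$$

The hop on bond 3 can occur in three ways: forward after the hop on bond 1, forward before it, or backward. In this order, the three contributions give

$$Y_a'(\beta)=\kappa^3V\int_0^\beta ds\,Y_{a+1}(s)\,e^{-(\gamma_1+\gamma_3)s}e^{Vx}\Big[\chi(s)+\varphi(s)\int_0^xe^{-\gamma_1y}dy-e^{-(\gamma_1+V)x}\chi(\beta)\Big].$$

The equation for $\chi$ implies

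$$e^{-(\gamma_1+V)x}\chi(\beta)=\chi(s)+\varphi(s)\int_0^xe^{-(\gamma_1+\gamma_2)y}dy.$$

The function $\chi$ cancels, which leaves the convolution

$$Y_a'(\beta)=\frac{\kappa^3V}p\int_0^\beta ds\,e^{-\epsilon_as}Y_{a+1}(s)\,e^{Vx}\int_0^xe^{-\gamma_1y}\big(1-e^{-\gamma_2y}\big)\,dy.\tag{16}$$

The Laplace transforms of Eqs. (15) and (16) read $\hat Y_a(\lambda)=w_a(\lambda)\hat Y_{a+1}(\lambda+\epsilon_a)$, with

$$w_{\rm short}=\frac{\kappa V}{\lambda(\lambda-V)},\qquad w_{\rm long}=\frac{\kappa^3V\gamma_2/p}{\lambda(\lambda-V)(\lambda-V+\gamma_1)(\lambda-V+\gamma_1+\gamma_2)}.$$

Cell 0 gives $F(\beta)=\kappa\int_0^\beta e^{-\epsilon_0s}Y_1(s)\,ds$ in the same way. Let $N_s$ and $N_l$ count the short and long cells, so that $M=2N_s+4N_l$. We obtain

$$\hat F(\lambda)=\mathcal A\prod_{\nu=1}^M\frac1{\lambda-\lambda_\nu},\qquad\mathcal A=\kappa(\kappa V)^{N_s-1}\prod_{\rm long}\frac{\kappa^3V\gamma_2}p.\tag{17}$$

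Each $\lambda_\nu$ is a number in $[0,V]$ minus a partial sum of the $\epsilon_a$. It is therefore real, with $|\lambda_\nu|\le\Lambda$.

### C. Real-time growth

By Eq. (17), $|F(\pm it)|=\mathcal A|h(t)|$, where $h$ is the convolution of the $M$ functions $e^{i\lambda_\nu t}$ on $t\ge0$. It satisfies $|h(t)|\le t^{M-1}/(M-1)!$ and

$$\Big|\int_0^\infty e^{-\Lambda t}h(t)\,dt\Big|=\prod_\nu|\Lambda-i\lambda_\nu|^{-1}\ge(\sqrt2\Lambda)^{-M}.$$

The times $t>4M/\Lambda$ contribute at most $e^{-2M}(2/\Lambda)^M$, which is less than half of this lower bound. Hence

$$\max_{0\le t\le4M/\Lambda}|h(t)|\ge\frac\Lambda2(\sqrt2\Lambda)^{-M}.$$

Since $\kappa\ge p$, we have $\|i\|\le\prod_{\rm long}(\sqrt2\kappa/p)$. Put $\xi=\gamma/V$. Using $\gamma_2\ge\gamma/2$ and $\Lambda\ge2V$, we find

$$\max_{|t|\le2M/V}\frac{|F(-it)|}{\|i\|}\ge\Big(\frac{\kappa V}{2\Lambda^2}\Big)^{M/2}\Big(\frac\xi{2\sqrt2}\Big)^{N_l}.$$

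It remains to bound $\xi^{N_l}$. If $\xi\ge1/6$, then $\xi^{N_l}\ge6^{-M/4}\ge e^{-M/2}$. If $\xi<1/6$, the bound on the partial sums gives $N_l\le2\xi N_s+2$, so $\xi^{N_l}\ge\xi^2e^{-N_s}$. In both cases $\xi^{N_l}\ge\xi^2e^{-M/2}$.

Finally, $N_l\le M/4$ and $2e(2\sqrt2)^{1/2}<10$. Together with Eq. (13), this proves Eq. (12). ∎

## V. Phase diagram

Let $\alpha=\kappa'=0$. We first show that there is a single transition as $\kappa$ increases. Expand $n_j(t)=\sum_n\kappa^nA_n$ and put

$$a_n=\sup_{L,j,t}\|A_n\|.$$

Let $\kappa_c$ be the radius of convergence of $\sum_na_n\kappa^n$, with $\kappa_c=0$ if some $a_n$ is infinite.

In the interaction picture of $D$, each hop acts on four consecutive sites, so $A_n$ is supported within distance $3n$ of $j$. For $\kappa<\kappa_c$, the operator $n_j(t)$ is therefore bounded and exponentially localized, uniformly in $L$ and $t$.

Conversely, $A_n$ raises $X=-\sum_jjn_j$ by $n$. Thus $\kappa^nA_n$ is a Fourier coefficient of $e^{i\theta X}n_j(t)e^{-i\theta X}$, and $\kappa^n\|A_n\|\le\|n_j(t)\|$. For $\kappa>\kappa_c$, it follows that $\sup_{L,j,t}\|n_j(t)\|=\infty$.

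This distinction has a direct meaning for no-jump evolution, because

$$\sup_\psi\frac{\|e^{-iHt}(1-2n_j)\psi\|}{\|e^{-iHt}\psi\|}=\|1-2n_j(-t)\|.$$

Below $\kappa_c$, a phase flip on one site changes the no-jump probability by a bounded factor. Above $\kappa_c$, the factor is unbounded.

**Theorem 4.** *The critical hopping satisfies the following.*

| Tilt | Critical hopping |
|---|---|
| $\gamma>\lvert V\rvert/3$ and $\gamma/\lvert V\rvert\notin\mathcal R$ | $\kappa_c=\infty$ |
| $0<\gamma\le\lvert V\rvert/3$ and $\mathcal B<\infty$ | $\varepsilon_0\lvert V\rvert e^{-2\mathcal B}\le\kappa_c\le40\lvert V\rvert$ |
| $0<\gamma\le\lvert V\rvert/3$ and $\gamma/V$ rational | $\kappa_c=0$ |

*The bound $\kappa_c\le40|V|$ holds for every $0<\gamma\le|V|/3$. For $\kappa>40|V|$, and apart from the isolated tilts in $\mathcal R$, the transition therefore occurs exactly at $\gamma_c=|V|/3$.*

*Proof.* Everything except the last row follows from Theorems 1 and 3. For that row, note that Eq. (17) holds for every $\kappa>0$. If $\gamma/V$ is rational, its poles lie in a finite set independent of $M$. For large $M$ some pole is multiple, and the numerator is a nonzero constant. Hence $F(-it)$ is unbounded in $t$ for every $\kappa>0$. ∎

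The open-chain Hamiltonian is triangular in the occupation basis. Its spectrum is that of $D$, which is real and independent of $\kappa$. The transition at $\kappa_c$ thus takes place inside a real spectrum, in line with the separation of the MBL and real-complex transitions seen numerically in Refs. [11,12].

The same bulk operators arise on a ring if $L\to\infty$ is taken before $t\to\infty$. At fixed $t$, the count in Eq. (8), with $z=2\kappa|t|$, bounds the nested-commutator series of $n_j(t)$ up to a factor 2 for either boundary condition. The closing bond enters only at an order proportional to its distance from $j$. Its effect therefore vanishes as that distance grows.

## VI. Conclusions

The interacting Stark chain with one-way hopping has a many-body localized phase at finite density, with no need for disorder or curvature. In the regimes of Theorem 1, it has exact quasilocal integrals of motion, area-law right eigenstates and bounded entanglement growth. The phase ends at a sharp threshold, which lies at $\gamma=|V|/3$ for strong hopping. The factor 3 arises because a long connected rearrangement needs at least three hops for each unit $|V|$ of interaction energy that it exchanges with the tilt.

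The all-time results require $\kappa'=0$. At finite $g$ we have proved the quench bounds only up to times of order $e^{2g}/\kappa$, so we do not decide whether the transition reported at $g=0.1$ in Ref. [11] survives in the thermodynamic limit. On the delocalized side we have proved operator spreading, but not thermalization or a volume law. The tilts in $\mathcal R$, and weak hopping at non-Brjuno irrational ratios below $1/3$, also remain open.

## Appendix: Small denominators

We prove Eq. (6) in case (b). Let $\sigma\to\sigma'$ have flux $m\ge0$ with $|m|=n\geq1$. Solving $H\Omega=\Omega D$ and $\Omega^{-1}H=D\Omega^{-1}$ recursively gives

$$\langle\sigma'|\Omega|\sigma\rangle=\sum_{\rm paths}\prod_{k=1}^n\frac\kappa{E(\sigma)-E(\sigma^{(k)})},\qquad\langle\sigma'|\Omega^{-1}|\sigma\rangle=\sum_{\rm paths}\prod_{k=0}^{n-1}\frac\kappa{E(\sigma')-E(\sigma^{(k)})}.$$

The paths run from $\sigma^{(0)}=\sigma$ to $\sigma^{(n)}=\sigma'$. We claim that

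$$|\langle\sigma'|\Omega^{\pm1}|\sigma\rangle|\le\big(2^{10}e^{2\mathcal B}\kappa/|V|\big)^n.\tag{A1}$$

There can be factorially many paths, so we must use cancellations between them. We treat $\Omega$. The argument for $\Omega^{-1}$ is the same with the order of the hops reversed.

**Grouping the paths.** Label the hops by $(b,i)$ with $1\le i\le m_b$, in their order on bond $b$. Group the paths by the relative order of the hops on every pair of bonds at distance 1 or 2. A pair has at most $2^{m_b+m_{b'}}$ interleavings, and each bond belongs to at most four pairs. There are thus at most $16^n$ groups.

These relative orders determine whether each hop $v$ is allowed. By Eq. (3), they also determine its energy $a_v\in\gamma+(V/2)\mathbb Z$. Join successive hops of each interleaving by a directed edge. A group is then the set of all orderings compatible with an acyclic graph with at most $4n$ edges. Its contribution is $(-\kappa)^n\Psi$, where

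$$\Psi=\sum_{\rm orderings}\prod_{k=1}^n\frac1{a_{v_1}+\dots+a_{v_k}}.$$

**Reduction to trees.** Regard the $a_v$ temporarily as positive variables. Then $\Psi=\int e^{-a\cdot s}d^ns$ over the cone defined by $s_v\ge0$ for all $v$ and $s_v\ge s_w$ for each edge $v\to w$. Add a root with $s_{\rm root}=0$, and an edge from every $v$ to the root. All constraints now correspond to the edges of a graph with at most $5n$ edges.

We use Brion's formula [19] in the following form. Let $P\subset\mathbb R^n$ be a full-dimensional polyhedron containing no line, with exactly $n$ active constraints at each vertex $y$. Let $u_{y,1},\dots,u_{y,n}$ be the edge directions at $y$. If the integral converges and the denominators are nonzero, then

$$\int_Pe^{-a\cdot s}d^ns=\sum_ye^{-a\cdot y}\,\frac{|\det(u_{y,1},\dots,u_{y,n})|}{\prod_ia\cdot u_{y,i}}.$$

Relax each constraint by a small generic positive amount. No cycle of constraints can then be active at once. The active constraints at a vertex therefore form a spanning tree, and different vertices give different trees.

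The edge directions at such a vertex are $\pm\mathbf 1_{S_v}$, where $S_v$ consists of $v$ and its descendants in the rooted tree. Their determinant is $\pm1$. Scaling the relaxation to zero gives

$$\Psi=\sum_{\rm trees}\pm\prod_v\Big(\sum_{w\in S_v}a_w\Big)^{-1},\tag{A2}$$

with at most $2^{5n}$ trees in the sum.

This is an identity of rational functions. It holds at the physical values of $a_v$, because every nonempty set $S$ of hops satisfies

$$\Big|\sum_{w\in S}a_w\Big|\ge\frac{|V|}2\operatorname{dist}(|S|\omega,\mathbb Z)>0.\tag{A3}$$

**Counting small denominators on a tree.** This step is the argument of Siegel and Brjuno [18]. Let $q(\delta)$ be the least positive integer $q$ with $\operatorname{dist}(q\omega,\mathbb Z)<\delta$. Mark $v$ if $\operatorname{dist}(|S_v|\omega,\mathbb Z)<\delta$. The marked vertices form a forest under ancestry, with three kinds of vertex.

- A leaf $v$ of this forest has $|S_v|\ge q(2\delta)$.
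- A vertex $v$ with exactly one child $w$ in this forest has $|S_v\setminus S_w|\ge q(2\delta)$, by the triangle inequality.
- The vertices with two or more children are no more numerous than the leaves.

The sets in the first two cases are pairwise disjoint. Hence at most $2n/q(2\delta)$ vertices are marked, and

$$\sum_v\ln\frac1{\operatorname{dist}(|S_v|\omega,\mathbb Z)}\le2n\int_0^\infty\frac{dx}{q(2e^{-x})}\le2n\mathcal B.\tag{A4}$$

For the last inequality, $q(\delta)$ is always a continued-fraction denominator $q_k$ with $\operatorname{dist}(q_k\omega,\mathbb Z)>1/(2q_{k+1})$. Thus $q(2e^{-x})=q_k$ is possible only for $x<\ln(4q_{k+1})$.

By Eqs. (A3) and (A4), each tree in Eq. (A2) contributes at most $(2e^{2\mathcal B}/|V|)^n$. Multiplying by $16^n$ groups and $32^n$ trees proves Eq. (A1). The same bound holds for every $\Omega_{\mathcal S}^{\pm1}$, whose entries either equal those of $\Omega^{\pm1}$ or vanish.

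**The bound on $Q$.** We have $Q=\Omega_{\mathcal S}\Omega_{\mathcal S\setminus b}^{-1}$. An entry of flux $m$ involves at most $\prod_a(m_a+1)\le2^n$ intermediate configurations, and the same is true for $Q^{-1}$. Therefore

$$\|Q_m^\pm\|\le\big(2^{11}e^{2\mathcal B}/|V|\big)^n.$$

A connected flux that uses $b$ is specified by a composition of $n$, a gap of 0 or 1 between successive parts, and the part located at $b$. There are at most $n3^{n-1}\le8^n$ of them. Summing over $m$ gives Eq. (6). ∎
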